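# A short proof of the stability threshold for necrotic multilayer tumors

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Wu proved that the flat equilibrium of a multilayer tumor with a necrotic core is exponentially stable when the cell adhesiveness exceeds a threshold, and unstable below it. His proof uses the Nash–Moser theorem, a transmission problem, and the semigroup theory of Hele-Shaw flow. We prove the full theorem without any of these. One substitution turns the obstacle problem for the nutrient into a small perturbation of a Dirichlet problem on a flat strip. A second substitution removes the interface from the pressure equation. A single contraction argument then gives both stability and instability.

## 1. Introduction

### The model

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Fix constants $\mu,\nu,\gamma>0$ and $0<\hat\sigma<\tilde\sigma<\bar\sigma$. The tumor occupies
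$$\Omega=\{(x,y)\in\mathbb T\times\mathbb R:0<y<\rho(x,t)\}.$$
An interface $y=\eta(x,t)$, with $0<\eta<\rho$, separates the living layer $\Omega^+$ above it from the necrotic core $\Omega^-$ below it. Let $\chi$ be the indicator function of $\Omega^+$, and let $\kappa(\rho)=-\rho_{xx}(1+\rho_x^2)^{-3/2}$. The nutrient $\sigma$, the pressure $p$ and the surface $\rho$ satisfy

$$\Delta\sigma=\sigma\chi,\qquad \sigma|_{y=\rho}=\bar\sigma,\quad \sigma|_{y=\eta}=\hat\sigma,\quad \sigma_y|_{y=0}=0,\tag{1}$$

$$\Delta p=-\mu(\sigma-\tilde\sigma)\chi+\nu(1-\chi),\qquad p|_{y=\rho}=\gamma\kappa(\rho),\quad p_y|_{y=0}=0,\tag{2}$$

$$\rho_t+(p_y-\rho_xp_x)|_{y=\rho}=0.\tag{3}$$

The functions $\sigma,p$ and their normal derivatives do not jump across the interface.

Fix $0<\alpha<1$. We write $\|\cdot\|_m$ for the $C^{m+\alpha}$ norm and $h^{m+\alpha}$ for the closure of the smooth functions in this norm. A *solution* on a time interval $I$ has
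$$\rho\in C(I;h^{4+\alpha}(\mathbb T))\cap C^1(I;h^{1+\alpha}(\mathbb T)).$$
At each time we require only that $\eta\in C^1(\mathbb T)$, that $\sigma,p\in C^1(\overline\Omega)$, and that $\sigma,p$ are $C^2$ and satisfy their equations in $\Omega^\pm$.

A stationary solution $(\sigma_s,p_s,\eta_s,\rho_s)$ is *flat* if it does not depend on $x$. In each of the two phases, $\sigma_s$ and $p_s$ are then restrictions of entire functions of $y$. We denote these by $\sigma_s^\pm$ and $p_s^\pm$.

**Theorem.** *There is a constant $\sigma_*>\tilde\sigma$, depending only on $\hat\sigma$ and $\tilde\sigma$, such that a flat stationary solution exists if and only if $\bar\sigma>\sigma_*$. In that case it is unique, and there is $\gamma_*>0$ with the following properties.*

**(i)** *If $\gamma>\gamma_*$, there are $\epsilon_0,\omega,C>0$ such that for every $z_0\in h^{4+\alpha}(\mathbb T)$ with $\|z_0\|_4<\epsilon_0$, problem (1)–(3) has a unique solution on $[0,\infty)$ with $\rho(0)=\rho_s+z_0$. It satisfies*
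$$\|\rho-\rho_s\|_4+\|\rho_t\|_1+\|\eta-\eta_s\|_4+\sum_\pm\big(\|\sigma-\sigma_s^\pm\|_{4,\Omega^\pm}+\|p-p_s^\pm\|_{2,\Omega^\pm}\big)\le Ce^{-\omega t}\|z_0\|_4 .$$
*Moreover, $\eta(\cdot,t)$ is real analytic and converges at the same rate in every $C^j(\mathbb T)$.*

**(ii)** *If $0<\gamma<\gamma_*$, the flat solution is unstable. More precisely, there are $\delta_1>0$ and solutions with $\|\rho(0)-\rho_s\|_4$ arbitrarily small such that $\|\rho(T)-\rho_s\|_\infty\ge\delta_1$ at some time $T$.*

### Previous results

The model goes back to Byrne and Chaplain [4]. Cui and Escher [7] treated the multilayer problem without necrosis. The theorem is due to Wu [16, Theorems 1.1 and 1.2], apart from two small refinements: the analyticity of $\eta$ and the supremum norm in (ii). His is the only proof I know of.

The main difficulty is that $\eta$ has no evolution equation. It is the free boundary of an obstacle problem, and the obvious equation for it appears to lose a derivative. Wu follows Cui's treatment of spherical tumors [6] and uses the Nash–Moser theorem, as Schaeffer [13] did for the classical obstacle problem. For the obstacle problem in the whole space, Serfaty and Serra [15] obtained twice differentiable dependence of the free boundary without Nash–Moser. They use Caffarelli's regularity theory and layer potential estimates.

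### What is new

The contribution is the proof. It replaces each of the three main parts of [16].

| Step | In [16] | Here |
|---|---|---|
| Nutrient and interface | Tame estimates and the Nash–Moser theorem | Identity (6) and the ordinary implicit function theorem |
| Pressure | A transmission problem, solved by a Fourier multiplier theorem and a second implicit function argument | One Poisson equation, (8), with no interface conditions |
| Evolution | The Hele-Shaw generation theorem, semigroup perturbation, and abstract stability and instability theorems | One kernel estimate and one contraction |

Several of the underlying ideas are known.

- Level-set (hodograph) coordinates are classical in free boundary regularity [12]. Versions adapted to a degenerate profile appear in [1, 5, 17]. Here we multiply the hodograph unknown by the slope of the profile. This makes the linearization exactly $\Delta-1$, so no degenerate elliptic theory is needed.
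- Fall, Minlend and Weth [10] avoid a loss of derivatives in Schiffer's problem by encoding the domain and the solution in one unknown, using anisotropic spaces.
- The auxiliary parameter that gives analyticity is Angenent's trick [2].
- Lemma 3 is a case of continuous maximal regularity [8]. We prove it by the usual dyadic argument for the heat equation [3, Chapter 2].

### Tools

Besides the maximum principle, the contraction principle and elementary properties of Hölder spaces, we use three textbook facts.

**(A) Schauder theory on a flat strip** [11, Chapter 6]. For $\Sigma=\mathbb T\times[r_0,r_1]$, with coordinates $(x,r)$, the following maps are isomorphisms:
$$u\mapsto(\Delta u-u,\ u|_{r_0},\ u|_{r_1}):\quad h^{4+\alpha}(\Sigma)\to h^{2+\alpha}(\Sigma)\times h^{4+\alpha}(\mathbb T)\times h^{4+\alpha}(\mathbb T),$$
$$u\mapsto(\Delta u,\ u_r|_{r_0},\ u|_{r_1}):\quad h^{2+\alpha}(\Sigma)\to h^{\alpha}(\Sigma)\times h^{1+\alpha}(\mathbb T)\times h^{2+\alpha}(\mathbb T).$$
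These follow from the $C^{m+\alpha}$ statements because smooth data give smooth solutions.

**(B) The implicit function theorem in Banach spaces** [9, §15]. Suppose $\mathcal F(\zeta,v)$ is analytic near $(0,0)$, $\mathcal F(0,0)=0$, and $\partial_v\mathcal F(0,0)$ is invertible. Then the zeros of $\mathcal F$ near $(0,0)$ form the graph of an analytic map $\zeta\mapsto v$.

**(C) Dyadic description of Hölder norms** [14, §3.5]. Let $1=\sum_{j\ge0}\varphi_j$ be a smooth partition of unity on $\mathbb R$. Here $\varphi_0$ is supported in $|k|\le2$, and for $j\ge1$ the function $\varphi_j(k)=\varphi(2^{-j}k)$ is supported in $2^{j-1}\le|k|\le2^{j+1}$. Let $\Pi_j$ be the corresponding Fourier multipliers on $\mathbb T$. Then $\|f\|_m$ is equivalent to $\sup_j2^{j(m+\alpha)}\|\Pi_jf\|_\infty$.

## 2. The flat solution

Every solution of (1) has $\sigma\equiv\hat\sigma$ in $\Omega^-$. Indeed, $\sigma-\hat\sigma$ is harmonic there with zero mixed boundary data.

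For a flat solution write $a=\eta_s$, $b=\rho_s$ and $L=b-a$. Then (1) is equivalent to
$$\sigma_s(y)=\hat\sigma\cosh\big((y-a)_+\big),\qquad \hat\sigma\cosh L=\bar\sigma ,$$
which determines $L>0$. Problem (2) determines $p_s$, and (3) becomes
$$0=p_s'(b)=\int_0^bp_s''\,dy=\nu a-\mu(\hat\sigma\sinh L-\tilde\sigma L).$$
This determines $a$, and the only remaining condition is $a>0$.

The function $\sinh L/L$ increases from $1$ to $\infty$. So $a>0$ exactly when $L>L_*$, where $\sinh L_*/L_*=\tilde\sigma/\hat\sigma$. Equivalently, $\bar\sigma>\sigma_*:=\hat\sigma\cosh L_*$. Since $\cosh L_*>\sinh L_*/L_*$, we have $\sigma_*>\tilde\sigma$. This proves the first assertion of the theorem. From now on assume $\bar\sigma>\sigma_*$.

## 3. The nutrient and the pressure for a given surface

**Proposition 1.** *Let $\rho=b+z$, with $z$ in a sufficiently small ball about $0$ in $h^{4+\alpha}(\mathbb T)$. Then (1)–(2) has exactly one solution $(\sigma,p,\eta)$. The function $\eta$ is real analytic, and for every $j$,*
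$$\|\eta-a\|_{C^j}+\sum_\pm\big(\|\sigma-\sigma_s^\pm\|_{4,\Omega^\pm}+\|p-p_s^\pm\|_{2,\Omega^\pm}\big)\le C_j\|z\|_4 .\tag{4}$$
*The map $\Psi(z)=(p_y-z_xp_x)|_{y=\rho}$ is analytic with values in $h^{1+\alpha}(\mathbb T)$, and $\Psi(0)=0$.*

The idea is to move each level line of $\sigma_s$ vertically by an amount $g$, and to solve for $v=\sigma_s'g$ instead of $g$. Put
$$D=\mathbb T\times[a,b],\qquad S(r)=\hat\sigma\sinh(r-a),\qquad X=\{v\in h^{4+\alpha}(D):v|_{r=a}=0\}.$$
On $[a,b]$ we have $S=\sigma_s'$, $S'=\sigma_s$ and $S''=S$. The next lemma shows that the derivative lost in dividing by $S$ is regained on multiplying by $S$.

**Lemma 2.** *The map $v\mapsto g=v/S$ is bounded from $X$ to $h^{3+\alpha}(D)$. Let $R(\tau,\xi)$ be a rational function on $\mathbb R\times\mathbb R^2$ whose denominator is nonzero at the origin. Then $(\tau,v)\mapsto S\,R(\tau,\nabla g)$ is analytic from a neighborhood of $0$ in $\mathbb R\times X$ into $h^{3+\alpha}(D)$.*

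*Proof.* The first claim follows from
$$g(x,r)=\frac{r-a}{S(r)}\int_0^1v_r\big(x,a+\theta(r-a)\big)\,d\theta,$$
since $(r-a)/S(r)$ is smooth. Consequently $S\nabla g=\nabla v-g\nabla S$ also lies in $h^{3+\alpha}(D)$. For $\partial\in\{\partial_x,\partial_r\}$, both
$$\nabla g\qquad\text{and}\qquad S\,\partial\nabla g=\partial(S\nabla g)-(\partial S)\nabla g$$
are therefore bounded linear functions of $v$ with values in the Banach algebra $h^{2+\alpha}(D)$. Hence $SR(\tau,\nabla g)$ and its first derivatives
$$(\partial S)\,R(\tau,\nabla g)+\nabla_\xi R(\tau,\nabla g)\cdot S\,\partial\nabla g$$
are analytic functions of $(\tau,v)$ with values in $h^{2+\alpha}(D)$. ∎

*Proof of Proposition 1.*

**Step 1: the nutrient.** For small $v\in X$, let $g=v/S$. Extend $g$ to $B=\mathbb T\times[0,b]$ by a fixed bounded linear operator $h^{3+\alpha}(D)\to h^{3+\alpha}(B)$ whose values vanish near $r=0$. A higher-order reflection followed by a cutoff will do. If $g|_{r=b}=z$, then
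$$\Phi(x,r)=(x,\ r+g(x,r))$$
is a diffeomorphism of $B$ onto $\overline\Omega$. Define
$$\sigma=\sigma_s\circ\Phi^{-1},\qquad \eta=a+g|_{r=a}.$$
Then $\sigma\in C^1(\overline\Omega)$, and every condition in (1) holds automatically except $\Delta\sigma=\sigma$ in $\Omega^+$.

Let $J=1+g_r$. In the coordinates $(x,r)$, the operators $\partial_x$ and $\partial_y$ become $\partial_x-(g_x/J)\partial_r$ and $J^{-1}\partial_r$. On $D$ this gives
$$(\nabla\sigma)\circ\Phi=\frac SJ(-g_x,1),\qquad J\,(\Delta\sigma)\circ\Phi=-Sg_{xx}+\partial_r\Big(S\,\frac{1+g_x^2}{J}\Big).\tag{5}$$
Now use $\sigma\circ\Phi=S'$ together with the identities
$$\frac{1+g_x^2}{J}=1-g_r+\frac{|\nabla g|^2}{J},\qquad \Delta v-v=S\Delta g+2S'g_r .$$
We obtain
$$J\,(\sigma-\Delta\sigma)\circ\Phi\;=\;\Delta v-v-\partial_r\Big(\frac{S|\nabla g|^2}{1+g_r}\Big)\;=:\;F(v).\tag{6}$$
So it suffices to solve
$$F(v)=0,\qquad v|_{r=b}=S(b)z,\qquad v\in X.\tag{7}$$

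By Lemma 2, $F$ is analytic near $0$ with values in $h^{2+\alpha}(D)$. Its last term vanishes to second order at $v=0$, so $F(0)=0$ and $F'(0)=\Delta-1$. By (A) and (B), problem (7) has a small solution $v$ that depends analytically on $z$. In particular, $\|v\|_4+\|g\|_3\le C\|z\|_4$.

**Step 2: regularity of the interface.** Define $F_\tau$ by replacing $\partial_r$ with $\partial_r+\tau\partial_x$ everywhere in the formula for $F$. By Lemma 2 and (B), problem (7) with $F_\tau$ in place of $F$ has a unique small solution $V(\tau,z)$, analytic in $(\tau,z)$ near $(0,0)$.

Since $S$ depends only on $r$, the sheared function $v(x+\tau(b-r),r)$ is a small solution of the same problem. It therefore equals $V(\tau,z)$. Dividing by $S$ and setting $r=a$, we find that
$$(\tau,z)\mapsto\eta(\cdot+\tau L)-a\in C(\mathbb T)$$
is analytic near $(0,0)$. Thus $\eta$ is real analytic. This map vanishes at $z=0$, so Cauchy's estimates give $\|\eta-a\|_{C^j}\le C_j\|z\|_4$ on a ball independent of $j$.

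**Step 3: the pressure.** In both phases,
$$\sigma\chi=\Delta\sigma,\qquad \hat\sigma\chi=\Delta\sigma-(\sigma-\hat\sigma).$$
Put $\beta=(\mu\tilde\sigma-\nu)/\hat\sigma$. The right side of the equation in (2) then equals $\nu+(\beta-\mu)\Delta\sigma-\beta(\sigma-\hat\sigma)$. In terms of
$$q=p+(\mu-\beta)(\sigma-\bar\sigma),$$
problem (2) reads
$$\Delta q=\nu-\beta(\sigma-\hat\sigma)\ \text{ in }\Omega,\qquad q_y|_{y=0}=0,\qquad q|_{y=\rho}=\gamma\kappa(z).\tag{8}$$
The source is now Lipschitz across the interface. For $Q=q\circ\Phi$ the problem becomes
$$\Delta_gQ=\nu-\beta(\sigma_s-\hat\sigma)\ \text{ in }B,\qquad Q_r|_{r=0}=0,\qquad Q|_{r=b}=\gamma\kappa(z),\tag{9}$$
where $\Delta_g=(\partial_x-(g_x/J)\partial_r)^2+(J^{-1}\partial_r)^2$.

The source in (9) is a fixed element of $h^\alpha(B)$. The operator $\Delta_g:h^{2+\alpha}(B)\to h^\alpha(B)$ depends analytically on $z$ and equals $\Delta$ at $z=0$. The boundary value $\kappa(z)\in h^{2+\alpha}(\mathbb T)$ is also analytic in $z$. By (A) and a Neumann series, (9) has a unique solution $Q\in h^{2+\alpha}(B)$, analytic in $z$. At $z=0$ it is
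$$q_s=p_s+(\mu-\beta)(\sigma_s-\bar\sigma).$$

The resulting $p$ belongs to $C^1(\overline\Omega)$ and solves (2). With $P=p\circ\Phi=p_s+Q-q_s$, we have
$$\Psi(z)=\Big(\frac{1+z_x^2}{J}P_r-z_xP_x\Big)\Big|_{r=b}.\tag{10}$$
Hence $\Psi$ is analytic with values in $h^{1+\alpha}(\mathbb T)$, and $\Psi(0)=p_s'(b)=0$.

**Step 4: the remaining bounds in (4).** In $\Omega^-$ we have $\sigma=\sigma_s^-$. On the appropriate parts of $B$, the definitions and (5) give
$$\begin{aligned}
(p-p_s^\pm)\circ\Phi&=Q-q_s+p_s^\pm(r)-p_s^\pm(r+g),\\
(\sigma-\sigma_s^+)\circ\Phi&=\sigma_s^+(r)-\sigma_s^+(r+g),\\
\big(\nabla(\sigma-\sigma_s^+)\big)\circ\Phi&=\big(0,\ S(r)-S(r+g)\big)-S\nabla g/J .
\end{aligned}$$
The first expression is $O(\|z\|_4)$ in $h^{2+\alpha}$. By Lemma 2, the other two are $O(\|z\|_4)$ in $h^{3+\alpha}$. Composing with $\Phi^{-1}$, which is uniformly bounded in $C^{3+\alpha}$, proves (4).

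**Step 5: uniqueness.** Let $(\sigma,\eta)$ be any solution of (1). The maximum principle for $\Delta-1$ in $\Omega^+$ gives $\sigma\le\bar\sigma$, so $\sigma_y\ge0$ on the upper surface. The function $\sigma_y$ vanishes on the interface, satisfies $\Delta\sigma_y=\sigma_y$ in $\Omega^+$, and is not identically zero. By the strong maximum principle, $\sigma_y>0$ in $\Omega^+$.

Thus $\Omega^+=\{\sigma>\hat\sigma\}$, and $\Delta\sigma=f(\sigma)$ for the nondecreasing function $f(u)=u\,\mathbf 1_{\{u>\hat\sigma\}}$. For two solutions, Green's formula gives
$$\int_\Omega|\nabla(\sigma_1-\sigma_2)|^2=-\int_\Omega\big(f(\sigma_1)-f(\sigma_2)\big)(\sigma_1-\sigma_2)\le0 .$$
So $\sigma$ is unique, and hence so is $\eta$. The difference of two pressures is then harmonic with zero mixed boundary data, so it vanishes. ∎

By Proposition 1, as long as $z=\rho-b$ is small, the full problem (1)–(3) is equivalent to $z_t+\Psi(z)=0$.

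## 4. The threshold

Let $\Lambda=\Psi'(0)$, a bounded operator from $h^{4+\alpha}(\mathbb T)$ to $h^{1+\alpha}(\mathbb T)$. Fix $k\in\mathbb Z$ and put $\ell=\sqrt{k^2+1}$. A dot denotes the (complexified) derivative at $z=0$ in the direction $e^{ikx}$.

Differentiating (7) gives $\Delta\dot v=\dot v$, with boundary values $0$ at $r=a$ and $S(b)e^{ikx}$ at $r=b$. Since $\sigma_s'=0$ for $r\le a$, it follows that on all of $B$,
$$\sigma_s'\dot g=u(r)e^{ikx},\qquad u(r)=S(b)\frac{\sinh(\ell(r-a)_+)}{\sinh\ell L}.$$

Differentiating (9) gives $\Delta\dot Q=q_s'\Delta\dot g+2q_s''\dot g_r$. As $q_s'''=-\beta\sigma_s'$, this says that $\Delta(\dot Q-q_s'\dot g)=\beta ue^{ikx}$. By uniqueness in (A), we have $\dot Q-q_s'\dot g=\psi(r)e^{ikx}$, where
$$\psi''-k^2\psi=\beta u,\qquad\psi'(0)=0,\qquad\psi(b)=\gamma k^2-(\mu-\beta)S(b).$$
We need only $\psi'(b)$. Multiply the equation by $\cosh kr$ and integrate over $[0,b]$. Since $u=u''-k^2u$ on $(a,b)$,
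$$\psi'(b)\cosh kb-k\psi(b)\sinh kb=\beta\big[u'\cosh kr-ku\sinh kr\big]_{a^+}^{b}.\tag{11}$$

Because $p_s'(b)=0$, formula (10) gives $\dot\Psi=\dot Q_r|_{r=b}$. Also
$$\dot Q=\big(\psi+(\mu-\beta)u\big)e^{ikx}+p_s'\dot g .$$
Therefore $\Lambda e^{ikx}=\lambda_ke^{ikx}$, with $\lambda_k=\psi'(b)+(\mu-\beta)u'(b)+p_s''(b)$. Inserting (11) and $p_s''(b)=-\mu(\bar\sigma-\tilde\sigma)$ yields
$$\lambda_k=\gamma k^3\tanh kb-A_k,$$
$$A_k=\mu(\bar\sigma-\tilde\sigma)-\mu S(b)\big(\ell\coth\ell L-k\tanh kb\big)+\frac{\beta S(b)\,\ell\cosh ka}{\sinh\ell L\,\cosh kb}.$$

The sequence $\lambda_k$ is even in $k$. From $S(b)=\hat\sigma\sinh L$ and $\hat\sigma\cosh L=\bar\sigma$ we get $\lambda_0=\nu>0$. Moreover, $A_k\to\mu(\bar\sigma-\tilde\sigma)>0$ as $|k|\to\infty$. Hence
$$\gamma_*:=\max_{k\ge1}\frac{A_k}{k^3\tanh kb}$$
exists and is positive, and
$$\lambda_k=\gamma|k|^3+O(1).\tag{12}$$
The number $\lambda_*:=\min_k\lambda_k$ is positive if $\gamma>\gamma_*$ and negative if $0<\gamma<\gamma_*$.

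This threshold agrees with [16, (4.19) and (4.21)], because $\sinh kL\,(\coth kL+\tanh ka)=\cosh kb/\cosh ka$.

## 5. Stability and instability

Let $I=[0,T]$ or $I=[0,\infty)$.

**Lemma 3.** *Let $\omega<\lambda_*$, $z_0\in h^{4+\alpha}(\mathbb T)$ and $f\in C(I;h^{1+\alpha}(\mathbb T))$. The problem $z_t+\Lambda z=f$, $z(0)=z_0$ has a unique solution in $C(I;h^{4+\alpha})\cap C^1(I;h^{1+\alpha})$. It satisfies*
$$\sup_Ie^{\omega t}\|z(t)\|_4\le M\Big(\|z_0\|_4+\sup_Ie^{\omega t}\|f(t)\|_1\Big),\tag{13}$$
*where $M$ depends on $\omega$ but not on $I$ or the data.*

*Proof.* It suffices to treat compact $I$. Uniqueness follows by taking Fourier coefficients. After multiplying $z$ and $f$ by $e^{\omega t}$ and replacing $\lambda_k$ by $\lambda_k-\omega$, we may assume $\omega=0<\lambda_*$. By (12), we then have $\lambda_k\ge c(1+|k|)^3$ for some $c>0$.

The operator $e^{-t\Lambda}\Pi_j$ is convolution with
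$$G(x)=\frac1{2\pi}\sum_km_ke^{ikx},\qquad m_k=\varphi_j(k)e^{-t\lambda_k}.$$
There are $O(2^j)$ nonzero coefficients, each of size $O(e^{-c8^jt})$; here $c>0$ may decrease from line to line. In the relevant range of $k$, the first and second differences of $\lambda_k$ are $O(4^j)$ and $O(2^j)$, by (12). Taylor's formula and the product rule give
$$|m_{k+1}-2m_k+m_{k-1}|\le C4^{-j}(1+8^jt)^2e^{-c8^jt}.$$
We absorb the polynomial factor into the exponential. Estimating the sum for $G$ directly, and also after two summations by parts, we get
$$|G(x)|\le Ce^{-c8^jt}\min(2^j,\ 2^{-j}x^{-2})\qquad(|x|\le\pi).$$
Thus $\|G\|_{L^1}\le Ce^{-c8^jt}$.

If the data have finitely many Fourier modes, the problem is a finite system of ordinary differential equations. We have $\Pi_j=\Pi_j(\Pi_{j-1}+\Pi_j+\Pi_{j+1})$, with $\Pi_{-1}=0$. So Duhamel's formula and (C) give
$$\|\Pi_jz(t)\|_\infty\le C2^{-j(4+\alpha)}\|z_0\|_4+C2^{-j(1+\alpha)}\sup_I\|f\|_1\int_0^\infty e^{-c8^j\theta}\,d\theta .$$
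The integral equals $2^{-3j}/c$, so (13) follows from (C).

General data are limits of their Fejér means, in $h^{4+\alpha}$ and $C(I;h^{1+\alpha})$ respectively. By (13) and the equation, the corresponding solutions converge in $C(I;h^{4+\alpha})\cap C^1(I;h^{1+\alpha})$. ∎

### The contraction

Write the reduced equation as
$$z_t+\Lambda z=N(z),\qquad N(z)=\Lambda z-\Psi(z).$$
The map $N$ is analytic, with $N(0)=0$ and $N'(0)=0$. So there are $K,\delta_0>0$ such that, on the ball $\|z\|_4\le\delta_0$, Proposition 1 applies and
$$\|N(z)-N(\tilde z)\|_1\le K\max(\|z\|_4,\|\tilde z\|_4)\,\|z-\tilde z\|_4 .\tag{14}$$

Fix $\omega<\lambda_*$, take $M$ from Lemma 3, and let $0<\delta\le\min\{\delta_0/3,\ 1/(8MK)\}$.

**Claim.** *Suppose that, for some $\epsilon\ge0$, the linear solution $z_{\rm lin}(t)=e^{-t\Lambda}z_0$ satisfies*
$$\|z_{\rm lin}(t)\|_4\le d(t):=\epsilon e^{-\omega t/2}\le\delta\qquad(t\in I).$$
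*Then (1)–(3) has a unique solution on $I$ with $z(0)=z_0$, and*
$$\|z(t)-z_{\rm lin}(t)\|_4\le4MK\,d(t)^2\qquad(t\in I).\tag{15}$$

*Proof.* Consider the set of $z\in C(I;h^{4+\alpha})$ satisfying (15). It is complete for the metric $\sup_Ie^{\omega t}\|z-\tilde z\|_4$. Its elements satisfy $\|z(t)\|_4\le2d(t)\le2\delta$, and so
$$\|N(z(t))\|_1\le4K\epsilon^2e^{-\omega t}.$$
Map $z$ to $z_{\rm lin}+w$, where $w_t+\Lambda w=N(z)$ and $w(0)=0$. By (13), this map preserves the set. By (13) and (14), its Lipschitz constant is at most $2MK\delta\le1/4$. Its fixed point is the required solution.

Let $\tilde z$ be another solution with the same initial value. On any interval $[0,T']\subset I$ on which $\|\tilde z\|_4\le3\delta$, (13) and (14) give
$$\sup e^{\omega t}\|z-\tilde z\|_4\le3MK\delta\,\sup e^{\omega t}\|z-\tilde z\|_4 ,$$
so $\tilde z=z$ there. Since $\|z\|_4\le2\delta$, continuity shows that $\|\tilde z\|_4$ never reaches $3\delta$. Hence $\tilde z=z$ throughout. ∎

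### Proof of (i)

Here $\lambda_*>0$. Choose any $\omega\in(0,\lambda_*)$ and let $\|z_0\|_4<\epsilon_0:=\delta/M$. Put $\epsilon=M\|z_0\|_4$. Lemma 3 gives $\|z_{\rm lin}(t)\|_4\le\epsilon e^{-\omega t}$, so the Claim applies on $[0,\infty)$. It yields a unique global solution with
$$\|z(t)\|_4\le(\epsilon+4MK\epsilon^2)e^{-\omega t}\le2Me^{-\omega t}\|z_0\|_4 .$$
Also $\|z_t\|_1=\|\Psi(z)\|_1\le C\|z\|_4$. The assertions about $\eta$, $\sigma$ and $p$ follow from Proposition 1. ∎

### Proof of (ii)

Here $\lambda_*=\lambda_k<0$ for some $k\ge1$. Choose $\omega=2\lambda_*<\lambda_*$ and put $\zeta=\cos kx/\|\cos kx\|_4$. Fix $\delta$ as above, small enough that
$$\delta_1:=\delta\|\zeta\|_\infty-4MK\delta^2>0 .$$
For any $\epsilon\in(0,\delta)$, take $z_0=\epsilon\zeta$. Then $z_{\rm lin}(t)=\epsilon e^{-\lambda_*t}\zeta=d(t)\zeta$. Apply the Claim on $[0,T]$, where $T$ is defined by $d(T)=\delta$. By (15), $\|z(T)\|_\infty\ge\delta_1$, while $\|z_0\|_4=\epsilon$ is arbitrarily small. ∎
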